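\documentclass[a4paper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Proper affine isometric actions of locally compact groups on reflexive Banach spaces of cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every locally compact, second countable group has a proper affine isometric action on a reflexive and strictly convex Banach space of cotype $2$. This strengthens a theorem of Haagerup and Przybyszewska, whose space has no finite cotype. More generally, for $2\le q<\infty$ and $N\in\bN$ there is such an action on a space of cotype $q$ with compression at least
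$$t^{1-2/q}(\log t)^N,$$
and the exponent $1-2/q$ is best possible. We also show that every metric space embeds coarsely in a Banach space of cotype $2$.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact, second countable group with left Haar measure $\mu$. This paper asks how good the geometry of a Banach space can be, if $G$ is to act on it properly by affine isometries.

Extending work of Brown and Guentner \cite{BG} on countable groups, Haagerup and Przybyszewska proved in \cite{HP} that $G$ always has such an action on the $l^2$-sum
$$\bigoplus_{n=1}^\infty L^{2n}(G,\mu).$$
Their cocycle grows at least like $\sqrt{d(g,e)}$, where $d$ is a proper left invariant metric whose balls grow at most exponentially. The space is reflexive and strictly convex, but for infinite $G$ it has neither non-trivial type nor finite cotype. The first defect is unavoidable. By a theorem of Lafforgue \cite{La}, every continuous affine isometric action of $SL_3(\mathbb Q_p)$ on a space of type $>1$ has a fixed point.

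As for cotype, it was until recently unknown whether a sequence of expanders can embed coarsely in any space of finite cotype (see \cite{BGL}). Cheng and Liu \cite{CL} have now shown that for every metric space $(M,d)$ and $0<\theta<1$, the Lipschitz-free space over $(M,d^\theta)$ has cotype $q$ for all $q>2/(1-\theta)$. It follows that for each $q>2$, every countable group acts properly on a space of cotype $q$. These spaces are not reflexive when $M$ is infinite, and the case $q=2$ is not reached.

Our main result (Theorem \ref{thm:main}) is that $G$ has a proper affine isometric action on a separable, reflexive, strictly convex Banach space of cotype $2$. No non-zero space has smaller cotype, so together with Lafforgue's theorem this settles which type and cotype can be obtained for all groups. More precisely, for every $q\in[2,\infty)$ and $N\in\bN$ we find such a space of cotype $q$, and an action whose cocycle satisfies
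$$\|b(g)\|\ge c\,d(g,e)^{1-2/q}\,(\log d(g,e))^N,\qquad d(g,e)\ge4 .$$
Thus the square root growth of \cite{HP} is exceeded already in cotype $4$.

The exponent $1-2/q$ is optimal for every $q$. In Theorem \ref{thm:sharp} we give one finitely generated, elementary amenable group which has no Lipschitz map with a larger compression exponent into any space of cotype $q$, equivariant or not. We do not know whether the logarithmic factor can be improved.

Finally, we prove in Theorem \ref{thm:universal} that every metric space embeds coarsely in a space of cotype $2$. This lowers the cotype in the coarse universality theorem of \cite{CL} to its least possible value. In this generality reflexivity has to be given up, because $c_0$ embeds coarsely in no reflexive space \cite{Ka}.

The action is built from translates of a bump function, as in \cite{BG,HP}. The use of a weighted sum of norms, one for each scale, comes from \cite{CL}, and Lemma \ref{lem:mixed} is a variant of \cite[Lemma 2.3]{CL}. The new ingredient in the main result is Lemma \ref{lem:growth}, where the exponential bound on the balls gives an estimate that does not depend on the number of vectors.

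\section{Cotype and plig metrics}

We begin with notation and the known results that will be used. Banach spaces are real, $|v|$ is the Euclidean norm of $v\in\bR^n$, and $\gamma=(\gamma_1,\dots,\gamma_n)$ is a standard Gaussian vector. Open and closed balls in a metric space are denoted $B(x,r)$ and $D(x,r)$.

\begin{df}
Following \cite{HP}, a \emph{plig metric} on $G$ is a left invariant metric $d$ which generates the topology and has compact closed balls. We put $l(g)=d(g,e)$. The metric has \emph{exponentially controlled growth} if for some $\beta>0$
\begin{equation}\label{eq:growth}
\mu(B(e,r))\le\exp(\beta r),\qquad r\ge1 .
\end{equation}
\end{df}

Plig metrics exist by a theorem of Struble \cite{St}. By \cite[Theorem 5.3]{HP}, every locally compact, second countable group has one with exponentially controlled growth. A word metric on a finitely generated group is an example.

\begin{df}
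An affine isometric action of $G$ on $X$ has the form $\alpha(g)\xi=\pi(g)\xi+b(g)$, where $\pi$ is a representation by linear isometries and $b$ is a \emph{cocycle}: $b(gh)=\pi(g)b(h)+b(g)$. It is \emph{proper} if $\|b(g)\|\to\infty$ as $g\to\infty$.

A map $\Phi$ between metric spaces is a \emph{coarse embedding} (a uniform embedding in \cite{HP}) if
$$\rho_-(d(x,y))\le d(\Phi(x),\Phi(y))\le\rho_+(d(x,y))$$
for non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity.
\end{df}

For a cocycle we have $\|b(g)-b(h)\|=\|b(h^{-1}g)\|$, and $g\mapsto\|b(g)\|$ is symmetric and subadditive.

\begin{df}
Let $2\le q<\infty$. A Banach space $X$ has \emph{cotype $q$} if there is a constant $C_q$ such that for all $n$ and all $\xi_1,\dots,\xi_n\in X$
$$\sum_j\|\xi_j\|^q\le C_q^q\ \E\Big\|\sum_j\varepsilon_j\xi_j\Big\|^q,$$
where the $\varepsilon_j$ are independent uniform signs.
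\end{df}

Whenever vectors $\xi_1,\dots,\xi_n$ are given, we write
$$\xi=(\xi_1,\dots,\xi_n),\qquad S=\sum_j\gamma_j\xi_j .$$
We need two classical facts (see \cite{MP} and \cite[Chapters 6 and 7]{HNVW}). First, the same class of spaces is obtained if the signs in the definition of cotype $q$ are replaced by Gaussian variables. Second, the Kahane inequality $(\E\|S\|^2)^{1/2}\le C\,\E\|S\|$ holds in every normed space with a universal constant.

\begin{lem}\label{lem:sum}
Suppose that the Banach spaces $X_m$ satisfy
\begin{equation}\label{eq:gcot}
\Big(\sum_j\|\xi_j\|^q\Big)^{1/q}\le C\,\E\|S\|
\end{equation}
for all finite families, with $C$ independent of $m$. Then their $l^2$-sum has cotype $q$.
\end{lem}

\begin{proof}
Let $\xi_j=(\xi_{jm})_m$ and $S=(S_m)_m$. By the triangle inequality in $l^{q/2}$,
$$\Big(\sum_j\|\xi_j\|^q\Big)^{2/q}\le\sum_m\Big(\sum_j\|\xi_{jm}\|^q\Big)^{2/q}\le C^2\sum_m\E\|S_m\|^2=C^2\,\E\|S\|^2 .$$
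Hence the sum has Gaussian cotype $q$.
\end{proof}

We will prove \eqref{eq:gcot} by finding bounded random functionals with prescribed Gaussian coefficients. This is the classical approach to the cotype of quotients of $L^1$ (cf. \cite{Pi}). For $v\in\bR^n$ put
$$\sigma_\gamma(v)=\max\big\{-|v|,\ \min\{\langle\gamma,v\rangle,|v|\}\big\},$$
and let $\kappa=\Prob(|\gamma_1|\le1)$, so that $\frac12<\kappa<1$.

\begin{lem}\label{lem:trunc}
For $v,w\in\bR^n$ we have $|\sigma_\gamma(v)|\le|v|$ and
\begin{gather}
|\sigma_\gamma(v)-\sigma_\gamma(w)|\le\max\{|v-w|,\ |\langle\gamma,v-w\rangle|\},\label{eq:lip}\\
\E[\sigma_\gamma(v)\gamma]=\kappa v.\label{eq:lift}
\end{gather}
\end{lem}

\begin{proof}
The first inequality is clear, and \eqref{eq:lip} holds because maxima and minima are $1$-Lipschitz for the supremum norm. By homogeneity and rotation invariance it suffices to check \eqref{eq:lift} for the first basis vector. Then $\sigma_\gamma(v)$ depends only on $\gamma_1$, and integration by parts gives $\E[\sigma_\gamma(v)\gamma_1]=\kappa$.
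\end{proof}

If the $\xi_j$ are functions on a measure space and $f$ is $\bR^n$-valued, then \eqref{eq:lift} gives
\begin{equation}\label{eq:dual}
\kappa\int\langle f,\xi\rangle=\E\int\sigma_\gamma(f)\,S ,
\end{equation}
provided that $|f||\xi|$ is integrable.

\section{Construction of invariant norms on $L^{p'}(G,\mu)$}

In this section we construct equivalent, left invariant norms on $L^{p'}(G,\mu)$ whose cotype constants do not depend on $p$. We fix a plig metric $d$ satisfying \eqref{eq:growth}, and normalize $\mu$ by $\mu(B(e,1))=1$. Throughout, $2\le p<\infty$, $p'$ is the conjugate exponent, and $\lambda$ is the left regular representation.

The following notion is a large scale version of the pointwise gradients of Haj{\l}asz \cite{Ha}.

\begin{df}
Let $R\ge1$ and let $f:G\to\bR^n$ be a Borel function. A Borel function $u:G\to[0,\infty)$ is an \emph{$R$-majorant} of $f$ if for all $x,y\in G$
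$$|f(x)|\le u(x),\qquad |f(x)-f(y)|\le\frac{1+d(x,y)}{R}\,\big(u(x)+u(y)\big).$$
For $\xi\in L^{p'}(G,\mu)$, let $P_R(\xi)$ be the supremum of $\int f\xi\,d\mu$ over all real $f$ which have an $R$-majorant $u$ with $\|u\|_p\le1$.
\end{df}

The function $R|f|$ is always an $R$-majorant of $f$. Hence $P_R$ is a norm, and
\begin{equation}\label{eq:equiv}
R^{-1}\|\xi\|_{p'}\le P_R(\xi)\le\|\xi\|_{p'} .
\end{equation}
It is invariant under $\lambda$, because $d$ and $\mu$ are left invariant.

\begin{lem}\label{lem:bump}
Let $\eta=1_{B(e,1)}$. For all $g\in G$ and $R\ge1$,
$$P_R(\lambda(g)\eta-\eta)\le2\min\{1,(l(g)+3)/R\}.$$
If $\mu(B(e,R+1))\le2^p$ and $l(g)\ge R+2$, then $P_R(\lambda(g)\eta-\eta)\ge\frac12$.
\end{lem}

\begin{proof}
We have
$$\int f\,(\lambda(g)\eta-\eta)\,d\mu=\int_{B(e,1)}\big(f(gx)-f(x)\big)\,d\mu(x).$$
Here $d(gx,x)\le l(g)+2$, and the integral of a majorant $u$ over a ball of radius $1$ is at most $\|u\|_p$. This gives the upper bound.

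For the lower bound, take $f(x)=\min\{1,(R+1-l(x))_+/R\}$. It is $1/R$-Lipschitz and vanishes outside $B(e,R+1)$. So $1_{B(e,R+1)}$ is an $R$-majorant, and its norm is at most $2$. Finally, $f=1$ on $B(e,1)$ and $f=0$ on $B(g,1)$.
\end{proof}

The next two lemmas compare different scales. The first does not use the growth condition.

\begin{lem}\label{lem:mixed}
There is a universal constant $C_1$ such that for all $\xi_1,\dots,\xi_n\in L^{p'}(G,\mu)$, all $r,R_1,\dots,R_n\ge1$ and all $a\in[0,\infty)^n$,
$$\sum_ja_jP_{R_j}(\xi_j)\le C_1\Big(|a|+r\sum_j\frac{a_j}{R_j}\Big)\,\E P_r(S).$$
\end{lem}

\begin{proof}
Let $f_j$ be a real function with an $R_j$-majorant $u_j$, where $\|u_j\|_p\le1$. Put
\begin{equation}\label{eq:fU}
f=(a_1f_1,\dots,a_nf_n),\qquad U=\Big(\sum_ja_j^2u_j^2\Big)^{1/2}.
\end{equation}
Then $|f|\le U$, and $\|U\|_p\le|a|$ because $p\ge2$. By \eqref{eq:lip},
$$|\sigma_\gamma(f(x))-\sigma_\gamma(f(y))|\le\sum_j(1+|\gamma_j|)\,a_j\,|f_j(x)-f_j(y)| .$$
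Therefore
$$V=U+r\sum_j(1+|\gamma_j|)\frac{a_j}{R_j}\,u_j$$
is an $r$-majorant of $\sigma_\gamma(f)$, and $(\E\|V\|_p^2)^{1/2}\le|a|+2r\sum_ja_j/R_j$. By \eqref{eq:dual},
$$\kappa\sum_ja_j\int f_j\xi_j\,d\mu\le\E\big[\|V\|_p\,P_r(S)\big].$$
Apply the inequalities of Cauchy--Schwarz and Kahane, and take the supremum over the $f_j$.
\end{proof}

If the coefficients are equal and $R_j=R$, Lemma \ref{lem:mixed} is efficient only when $R\ge r\sqrt n$. We now show that $R\ge r^2$ suffices, however large $n$ is.

\begin{lem}\label{lem:growth}
There is a constant $C_2$, depending only on $(G,d)$, such that for all $\xi_1,\dots,\xi_n\in L^{p'}(G,\mu)$, all $r\ge1$, $R\ge r^2$ and $a\in[0,\infty)^n$,
$$\sum_ja_jP_R(\xi_j)\le C_2\,|a|\ \E P_r(S).$$
\end{lem}

\begin{proof}
We may assume $|a|=1$. Define $f$ and $U$ by \eqref{eq:fU}, with all $R_j=R$. By the triangle inequality in $\bR^n$, $U$ is an $R$-majorant of $f$, and $\|U\|_p\le1$.

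We first replace $f$ by a step function. Let $Z\subset G$ be a maximal set whose points have mutual distances at least $1$. Comparing volumes and using \eqref{eq:growth}, we find $\beta_1>0$ such that
$$\#(Z\cap D(x,t))\le\exp(\beta_1t),\qquad x\in G,\ t\ge1 .$$
Assigning to each point of $G$ a nearest point of $Z$, we get a Borel partition $(A_z)_{z\in Z}$ with $B(z,\frac12)\subset A_z\subset B(z,1)$. Let $f_z$ and $U_z$ be the mean values of $f$ and $U$ on $A_z$, and let $\bar f$ and $\bar U$ be the corresponding step functions. Then $\|\bar U\|_p\le1$ and $|f_z|\le U_z$. Averaging the majorant inequality gives
\begin{equation}\label{eq:step}
|f-\bar f|\le\frac3R\,(U+\bar U),\qquad |f_z-f_w|\le\frac{4\,d(z,w)}R\,(U_z+U_w).
\end{equation}

Next we cut out the places where $\langle\gamma,f_z\rangle$ varies too fast. Choose $c\ge1$, depending only on $\beta_1$, such that
$$2\exp(4\beta_1t-c^2t^2/2)\le t^{-2},\qquad t\ge1 .$$
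Given $\gamma$, call a pair $z,w\in Z$ \emph{bad} if $d(z,w)\le r$ and
$$|\langle\gamma,f_z-f_w\rangle|>cr\,|f_z-f_w| .$$
Each pair is bad with probability at most $2\exp(-c^2r^2/2)$. Let $Z_\gamma$ be the set of points which belong to a bad pair, and put
$$\chi_z=\min\{1,\ d(z,Z_\gamma)/r\},\qquad F_z=\chi_z\,\sigma_\gamma(f_z),$$
where $\chi_z=1$ if $Z_\gamma$ is empty. If $\chi_z<1$, then $D(z,2r)$ contains a bad pair. Hence, by the choice of $c$,
\begin{equation}\label{eq:prob}
\Prob(\chi_z<1)\le r^{-2}.
\end{equation}

We claim that for every $\gamma$ and all $z,w\in Z$
\begin{equation}\label{eq:Flip}
|F_z-F_w|\le5c\,\frac{d(z,w)}r\,(U_z+U_w).
\end{equation}
If $d(z,w)>r$, this follows from $|F_z|\le U_z$. If the pair is bad, then $F_z=F_w=0$. In the remaining case, \eqref{eq:lip}, \eqref{eq:step} and $R\ge r^2$ give
$$|\sigma_\gamma(f_z)-\sigma_\gamma(f_w)|\le cr\,|f_z-f_w|\le4c\,\frac{d(z,w)}r\,(U_z+U_w).$$
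Since $|\chi_z-\chi_w|\le d(z,w)/r$, the claim follows.

Let $F$ be the function which equals $F_z$ on $A_z$. For $x\in A_z$ and $y\in A_w$ we have $d(z,w)\le2(1+d(x,y))$. So by \eqref{eq:Flip}, $10c\,\bar U$ is an $r$-majorant of $F$.

It remains to estimate the error $h=\kappa f-\E[F\gamma]$. By \eqref{eq:lift}, on $A_z$ we have
$$h=\kappa(f-\bar f)+\E\big[(1-\chi_z)\,\sigma_\gamma(f_z)\,\gamma\big].$$
By Bessel's inequality and \eqref{eq:prob}, the last vector has length at most $U_z/r$. Together with \eqref{eq:step} this gives $\big\||h|\big\|_p\le6/R+1/r\le7/r$. Thus $r|h|$ is an $r$-majorant of $\sigma_\gamma(h)$ of norm at most $7$. Applying \eqref{eq:dual} to $h$, we get
$$\kappa\int\langle f,\xi\rangle\,d\mu=\E\int FS\,d\mu+\frac1\kappa\,\E\int\sigma_\gamma(h)S\,d\mu\le(10c+14)\,\E P_r(S).$$
Taking the supremum over the $f_j$ completes the proof.
\end{proof}

\begin{thm}\label{thm:norm}
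Let $2\le q<\infty$, $\theta=1-2/q$ and $L\in\bN$. Put
$$w_k=2^{\theta k}(k+1)^L,\qquad \|\xi\|=\sum_{k=0}^mw_kP_{2^k}(\xi),\qquad\xi\in L^{p'}(G,\mu).$$
Then this norm satisfies \eqref{eq:gcot}, with a constant independent of $m$ and $p$.
\end{thm}

\begin{proof}
The exponent conjugate to $q$ is $2/(1+\theta)$. By duality it is enough to bound $\sum_jc_j\|\xi_j\|$, where
$$c_j=t_j^{(1+\theta)/2},\qquad t_j>0,\qquad\sum_jt_j=1 .$$
Let $s_j\ge0$ be the integer for which $t_j^{1/2}\le2^{-s_j}<2t_j^{1/2}$. Write
$$\sum_jc_j\|\xi_j\|=\sum_j\sum_{k=0}^mc_jw_kP_{2^k}(\xi_j)=\Sigma_1+\Sigma_2,$$
where $\Sigma_1$ contains the terms with $k\ge2s_j$, and $\Sigma_2$ those with $k<2s_j$.

In $\Sigma_1$ put $i=k-s_j$. Then $k/2\le i\le k$, so $w_k\le2^L2^{\theta s_j}w_i$. The numbers $a_j=2^{\theta s_j}c_j$ satisfy $a_j\le t_j^{1/2}$. Hence $|a|\le1$ and $\sum_ja_j2^{-s_j}\le2$. Lemma \ref{lem:mixed}, with $r=2^i$ and $R_j=2^{i+s_j}$, gives
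$$\Sigma_1\le2^L\sum_{i=0}^mw_i\sum_ja_jP_{2^{i+s_j}}(\xi_j)\le3\cdot2^LC_1\,\E\|S\| .$$

In $\Sigma_2$ fix $k$, and let $a_j=c_j$ if $2s_j>k$ and $a_j=0$ otherwise. If $a_j\ne0$, then $t_j\le2^{-k}$. Therefore
$$|a|^2\le2^{-\theta k}\sum_jt_j=2^{-\theta k}.$$
For $i=\lfloor k/2\rfloor$ we have $2^{-\theta k/2}w_k\le2^{L+1}w_i$. So Lemma \ref{lem:growth}, with $r=2^i$ and $R=2^k$, gives
$$w_k\sum_ja_jP_{2^k}(\xi_j)\le2^{L+1}C_2\,w_i\,\E P_{2^i}(S).$$
Each $i$ arises from at most two values of $k$. Hence $\Sigma_2\le2^{L+2}C_2\,\E\|S\|$.
\end{proof}

\section{Affine actions on Banach spaces of cotype $q$}

We now add up the spaces of Theorem \ref{thm:norm}, letting $p$ increase with the number of scales.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact, second countable group, and let $d$ be a plig metric on $G$ with exponentially controlled growth. Let $2\le q<\infty$ and $N\in\bN$. Then $G$ has a continuous, proper affine isometric action on a separable, reflexive, strictly convex Banach space $X$ of cotype $q$. Moreover, there are $c,C>0$ such that its cocycle satisfies
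\begin{equation}\label{eq:main}
c\,l(g)^{1-2/q}(\log l(g))^N\le\|b(g)\|\le C\,l(g)^{1-2/q}(\log l(g))^{N+2}
\end{equation}
whenever $l(g)\ge4$.
\end{thm}

\begin{proof}
For $m\ge1$ choose $p_m\in[2,\infty)$ with $\mu(B(e,2^m+1))\le2^{p_m}$. Let $X_m$ be $L^{p_m'}(G,\mu)$ with the norm $\|\cdot\|_m$ of Theorem \ref{thm:norm}, where $p=p_m$ and $L=N+1$. Let $X$ be the $l^2$-sum of the $X_m$. It has cotype $q$ by Lemma \ref{lem:sum}.

By \eqref{eq:equiv}, $X_m$ is isomorphic to $L^{p_m'}(G,\mu)$, so it is separable and reflexive. Its norm is a sum of norms, one of which is the strictly convex norm $P_1=\|\cdot\|_{p_m'}$. Hence $X_m$ is strictly convex. All three properties pass to $l^2$-sums.

Let $\pi$ be the direct sum of the left regular representations. It is isometric and strongly continuous. Put
$$b(g)=\bigoplus_{m=1}^\infty\frac1m\,\big(\lambda(g)\eta-\eta\big),\qquad\eta=1_{B(e,1)} .$$
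Let $t=l(g)+3$ and $\theta=1-2/q$. Since $\theta<1$, Lemma \ref{lem:bump} gives
$$\|\lambda(g)\eta-\eta\|_m\le2\sum_{2^k\le t}w_k+2t\sum_{2^k>t}2^{-k}w_k\le C'\,t^\theta(\log t)^{N+2},$$
with $C'$ independent of $m$ and $g$. So the series defining $b(g)$ converges in $X$, uniformly on compact sets, and the upper bound in \eqref{eq:main} holds. Each coordinate of $b$ is a continuous cocycle, and hence so is $b$.

Let $l(g)\ge4$, and let $m\ge1$ be the largest integer with $2^m+2\le l(g)$. Then $l(g)\le2^{m+2}$. By the second part of Lemma \ref{lem:bump}, with $R=2^m$ and $p=p_m$,
$$\|b(g)\|\ge\frac{w_m}{2m}\ge\frac12\,2^{\theta m}(m+1)^N .$$
This proves the lower bound in \eqref{eq:main}. In particular, the action $\alpha(g)\xi=\pi(g)\xi+b(g)$ is proper.
\end{proof}

\begin{cor}
Every locally compact, second countable group has a proper affine isometric action on, and a coarse embedding in, a separable, reflexive, strictly convex Banach space of cotype $2$.
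\end{cor}

\begin{proof}
Choose $d$ by \cite[Theorem 5.3]{HP} and take $q=2$. The cocycle is bounded on $D(e,4)$, and $\|b(g)-b(h)\|=\|b(h^{-1}g)\|$. So it is a coarse embedding by \eqref{eq:main}.
\end{proof}

\begin{rem}
Osajda \cite{Os} constructed finitely generated groups which contain a sequence of expanders isometrically. These expanders therefore embed coarsely in a reflexive space of cotype $2$.
\end{rem}

\section{Optimality of the exponent}

The purpose of this section is to show that $1-2/q$ cannot be increased. We start with an inequality for $\bZ^n$. Its proof is a Gaussian form of the smoothing argument of Mendel and Naor for metric cotype \cite{MN}.

\begin{lem}\label{lem:smooth}
Let $X$ have cotype $q$ with constant $C_q$, and let $b$ be the cocycle of an affine isometric action of $\bZ^n$ on $X$. Suppose that $\|b(x)\|\le\omega(\|x\|_\infty)$, where $\omega:[0,\infty)\to[0,\infty)$ is concave and non-decreasing. Then for all real $r\ge1$ and all $T\in\bN$,
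$$\frac1n\sum_{j=1}^n\|b(Te_j)\|\le2\,\omega\big(1+r\sqrt{2n\log2n}\big)+2C_q\,n^{-1/q}\,\frac Tr\,\omega(r).$$
\end{lem}

\begin{proof}
For $x\in\bR^n$ put $f(x)=b(\lfloor x\rfloor)$, with integer parts taken in each coordinate. Then $\|f(x)-f(y)\|\le\omega(1+\|x-y\|_\infty)$. The function
$$h(x)=\E f(x+r\sqrt n\,\gamma)$$
is smooth, since $f$ grows at most linearly. As $\E\|\gamma\|_\infty\le\sqrt{2\log2n}$, Jensen's inequality gives
$$\|h(x)-f(x)\|\le\Delta,\qquad\text{where }\Delta=\omega\big(1+r\sqrt{2n\log2n}\big).$$

Fix $\varepsilon\in\{-1,1\}^n$. Put $\zeta=\langle\gamma,\varepsilon\rangle/\sqrt n$ and $\gamma'=\gamma-\zeta\varepsilon/\sqrt n$. Then $\zeta$ is a standard Gaussian variable independent of $\gamma'$. Differentiating the Gaussian density, we get
$$\sum_j\varepsilon_j\partial_jh(x)=\frac1r\,\E\Big[\zeta\,\big(f(x+r\sqrt n\,\gamma)-f(x+r\sqrt n\,\gamma')\big)\Big].$$
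The two arguments of $f$ differ by $r\zeta\varepsilon$, and $\omega(1+r|\zeta|)\le(1+|\zeta|)\,\omega(r)$ by concavity. So the right hand side has norm at most $2\omega(r)/r$. By cotype and H\"older's inequality,
\begin{equation}\label{eq:partial}
\frac1n\sum_j\|\partial_jh(x)\|\le2C_q\,n^{-1/q}\,\omega(r)/r,\qquad x\in\bR^n .
\end{equation}

For $z\in\bZ^n$ we have $h(x+z)=\pi(z)h(x)+b(z)$, so each function $\|\partial_jh\|$ is $\bZ^n$-periodic. Moreover, for every $x$,
$$\|b(Te_j)\|=\|f(x+Te_j)-f(x)\|\le2\Delta+\int_0^T\|\partial_jh(x+te_j)\|\,dt .$$
Integrating over the unit cube, we get $\|b(Te_j)\|\le2\Delta+T\int_{[0,1]^n}\|\partial_jh\|$. Now average over $j$ and use \eqref{eq:partial}.
\end{proof}

We next construct a group in which this inequality can be iterated. Let $I_j=[j-1,j)$ for $j\ge1$. Let $H$ be the group of bijections of $[0,\infty)$ generated by $\tau(x)=2x$ and by the maps which permute $I_1,\dots,I_4$ by translations and fix all other points. Let $A$ be the additive group generated by the functions $1_{h(I_1)}$, $h\in H$. Put
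$$\Gamma=A\rtimes H,\qquad a=1_{I_1}\in A .$$
The group $\Gamma$ is generated by $a$ and the above generators of $H$, and we give it the corresponding word metric. For a finite set $E\subset\bN$, let $1_E$ denote the indicator function of $\bigcup_{j\in E}I_j$.

\begin{lem}\label{lem:group}
The group $\Gamma$ is elementary amenable, and $l(a^t)=|t|$ for $t\in\bZ$. If the cardinality of $E$ is a power of $2$, then $1_E$ lies in $A$ and is conjugate to $a$ in $\Gamma$.
\end{lem}

\begin{proof}
The maps which permute finitely many dyadic intervals of equal length by translations form a locally finite group, normalized by $\tau$. So $H$ is an extension of a locally finite group by $\bZ$, and $\Gamma$ is elementary amenable. The function $(f,h)\mapsto\|f\|_\infty$ is subadditive on $\Gamma$ and at most $1$ on the generators and their inverses. Hence $l(a^t)=|t|$.

We show by induction on $m\ge2$ that $H$ contains all permutations of $I_1,\dots,I_{2^m}$. Conjugating by $\tau^{m-1}$, we see that $H$ contains all permutations of the four blocks of length $2^{m-1}$ in $[0,2^{m+1})$. Any two of the intervals $I_1,\dots,I_{2^{m+1}}$ can be moved into $[0,2^m)$ by such a permutation. So their transposition lies in $H$, which completes the induction.

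If $E$ has $2^i$ elements, then $\tau^i$ followed by a permutation of the unit intervals maps $I_1$ onto $\bigcup_{j\in E}I_j$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $X$ be a Banach space of cotype $q<\infty$, let $\Phi:\Gamma\to X$ be a Lipschitz map, and let $\theta>1-2/q$. Then there is a constant $C$ such that
$$\inf_{x\in\Gamma}\|\Phi(xa^t)-\Phi(x)\|\le C\,t^\theta,\qquad t\in\bN .$$
In particular, no Lipschitz map, and no cocycle, from $\Gamma$ to a space of cotype $q$ satisfies $\|\Phi(x)-\Phi(y)\|\ge c\,d(x,y)^\theta$ at large distances with $c>0$ and $\theta>1-2/q$.
\end{thm}

\begin{proof}
We may assume $\theta<1$. We first pass to a cocycle by Gromov's averaging argument (cf. \cite{CTV,NP}). Let $\mathsf m$ be a right invariant mean on $\Gamma$. Let $Y$ be the separated completion of $l^\infty(\Gamma,X)$ for the seminorm $\psi\mapsto(\mathsf m\|\psi(\cdot)\|^q)^{1/q}$. Applying $\mathsf m$ to the cotype inequality of $X$, we see that $Y$ has cotype $q$ with the same constant $C_q$. The group acts isometrically on $Y$ by right translations, and $b(g)(x)=\Phi(xg)-\Phi(x)$ is a cocycle. It suffices to prove that $\varphi(t)=\|b(a^t)\|$ is $O(t^\theta)$. Since $\varphi$ is subadditive, binary expansion reduces this to powers of $2$.

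As $q(1-\theta)<2$, we can choose $s$ with $\frac12<s<\frac1{q(1-\theta)}$. For $n\ge2$ put
$$\delta=n^{-s},\qquad \ell=1+\log_2n,\qquad C_\theta=\frac4{1-2^{-\theta}} .$$
By the choice of $s$, we can fix $n$ so large that
\begin{equation}\label{eq:n}
4C_\theta\,\ell\,\Big[\big(2\delta\sqrt{2n\log2n}\big)^\theta+C_q\,n^{-1/q}\delta^{\theta-1}\Big]\le\frac12 .
\end{equation}
In particular, $2\delta\sqrt{2n\log2n}\le1$. Identify $\bZ^n$ with the subgroup of $A$ generated by $1_{I_1},\dots,1_{I_n}$. By Lemma \ref{lem:group} there is a constant $K$ such that
\begin{equation}\label{eq:conj}
\big|\,\|b(t\,1_E)\|-\varphi(t)\,\big|\le K
\end{equation}
for all $t\in\bZ$ and all $E\subset\{1,\dots,n\}$ whose cardinality is a power of $2$.

Choose $\Lambda\ge2K$ so large that $\varphi(T)\le\Lambda T^\theta$ for all $T=2^m<1/\delta$. We prove by induction that this inequality holds for all powers of $2$. Let $T=2^m\ge1/\delta$, and assume it for the smaller powers. For $i\ge m$, subadditivity gives $\varphi(2^i)\le2^{i-m+1}\varphi(T/2)\le2\Lambda\,2^iT^{\theta-1}$. Hence
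$$\varphi(2^i)+K\le2\Lambda\,\big(2^{i\theta}+2^iT^{\theta-1}\big),\qquad i\ge0 .$$

Let $x\in\bZ^n$, and expand its positive and negative parts in base $2$. Every subset of $\{1,\dots,n\}$ is a disjoint union of at most $\ell$ sets whose cardinalities are powers of $2$. So $x$ is a sum of terms $\pm2^i1_E$, with $E$ as in \eqref{eq:conj} and $2^i\le\|x\|_\infty$, and each $i$ occurs at most $2\ell$ times. Summing the geometric series, we obtain
$$\|b(x)\|\le\omega(\|x\|_\infty),\qquad\text{where }\omega(t)=C_\theta\,\ell\,\Lambda\,\big(t^\theta+tT^{\theta-1}\big).$$
For $t\le T$ we have $\omega(t)\le2C_\theta\ell\Lambda\,t^\theta$. Apply Lemma \ref{lem:smooth} with $r=\delta T\ge1$, noting that
$$1+r\sqrt{2n\log2n}\le2\delta T\sqrt{2n\log2n}\le T .$$
By \eqref{eq:conj} and \eqref{eq:n} we get $\varphi(T)\le K+\frac12\Lambda T^\theta\le\Lambda T^\theta$. This completes the induction.

The last assertion follows, because $d(xa^t,x)=t$ and cocycles on $\Gamma$ are Lipschitz.
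\end{proof}

\begin{rem}
By Theorems \ref{thm:main} and \ref{thm:sharp}, the best compression exponent of $\Gamma$ in spaces of cotype $q$ is exactly $1-2/q$, and it is attained. For $q=2$ the exponent is $0$, so the logarithm in \eqref{eq:main} cannot be replaced by a power. Amenable groups with compression exponent $0$ in every $L^p$, $1\le p<\infty$, were first constructed by Austin \cite{Au}.
\end{rem}

\section{Metric spaces without bounded geometry}

Lemma \ref{lem:growth} depends on the growth of the balls. In this section we reach cotype $2$ for an arbitrary metric space $(M,d)$ by a different argument. It rests on the observation, familiar from ball growing arguments, that a probability measure gives little mass to most of the annuli around a point. For $x\in M$ put
$$A_k(x)=D(x,5^{k+1})\setminus D(x,5^k).$$

\begin{df}
Let $K\in\bN$, and let $\nu$ be a finitely supported probability measure on $M$. A family of maps $f_k:M\to\bR^n$, $K\le k<2K$, is \emph{controlled by $\nu$} if for all $k,x,y$
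\begin{align}
|f_k(x)|^2&\le\nu(D(x,5^{k+1})),\label{eq:c1}\\
|f_k(x)-f_k(y)|^2&\le\nu(A_k(x))+\nu(A_k(y))\qquad\text{when }d(x,y)\le2\cdot5^k .\label{eq:c2}
\end{align}
For a finitely supported $\xi:M\to\bR$, let $Q_K(\xi)$ be the supremum of $\sum_k\sum_xf_k(x)\xi(x)$ over all real families which are controlled by some $\nu$. Let $Y_K$ be the completion of the finitely supported functions in the norm
$$\|\xi\|_{Y_K}=Q_K(\xi)+\sqrt K\,\|\xi\|_1 .$$
\end{df}

\begin{lem}\label{lem:YK}
The space $Y_K$ satisfies \eqref{eq:gcot} with $q=2$ and $C=6$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be finitely supported, and let $a\in[0,\infty)^n$ with $|a|=1$. For each $j$ take a real family $(f_k^j)_k$ controlled by some $\nu_j$. Then the family $f_k=(a_1f_k^1,\dots,a_nf_k^n)$ is controlled by $\nu=\sum_ja_j^2\nu_j$. Put $\epsilon_k(x)=\nu(A_k(x))^{1/2}$.

Fix $k$, and call $x$ \emph{central} if $\nu(D(x,5^k))>\nu(A_k(x))$. Two central points cannot satisfy $2\cdot5^k<d(x,y)\le4\cdot5^k$. Indeed, we would have $D(y,5^k)\subset A_k(x)$, and hence $\nu(D(x,5^k))>\nu(D(y,5^k))$, and by symmetry also the reverse inequality. Therefore $d(x,y)\le2\cdot5^k$ is an equivalence relation on the central points.

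The function $\epsilon_k$ takes finitely many values. In each equivalence class choose a point where it is minimal, and let $x^*$ be the point chosen in the class of $x$. Put $\tilde f_k(x)=f_k(x^*)$ if $x$ is central, and $\tilde f_k(x)=0$ otherwise. Then
\begin{equation}\label{eq:err}
|f_k(x)-\tilde f_k(x)|\le\sqrt2\,\epsilon_k(x),\qquad x\in M .
\end{equation}
This follows from \eqref{eq:c2} for central points, and from \eqref{eq:c1} for the others.

We claim that for every $\gamma$ the family $\frac13\sigma_\gamma(\tilde f_k)$ is controlled by $\nu$. Condition \eqref{eq:c1} follows from \eqref{eq:err}, since $1+\sqrt2\le3$. Let $d(x,y)\le2\cdot5^k$. If both points are central, then $\tilde f_k(x)=\tilde f_k(y)$. Otherwise one of these two vectors is $0$, so by \eqref{eq:c2} and \eqref{eq:err}
$$|\sigma_\gamma(\tilde f_k(x))-\sigma_\gamma(\tilde f_k(y))|\le|\tilde f_k(x)-\tilde f_k(y)|\le3\big(\epsilon_k(x)^2+\epsilon_k(y)^2\big)^{1/2}.$$
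This proves the claim.

The annuli around a point are disjoint, so $\sum_k\epsilon_k(x)^2\le1$. By \eqref{eq:err}, the function $h=\sum_k(f_k-\tilde f_k)$ satisfies $|h|\le\sqrt{2K}$. Apply \eqref{eq:dual}, with counting measure, to each $\tilde f_k$ and to $h$. Taking the supremum over the families $(f_k^j)_k$, we get
$$\kappa\sum_ja_jQ_K(\xi_j)\le3\,\E Q_K(S)+\sqrt{2K}\ \E\|S\|_1 .$$
Applying \eqref{eq:dual} to $(a_j\operatorname{sign}\xi_j)_j$ gives $\kappa\sum_ja_j\|\xi_j\|_1\le\E\|S\|_1$. Hence $\kappa\sum_ja_j\|\xi_j\|_{Y_K}\le3\,\E\|S\|_{Y_K}$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:universal}
Let $(M,d)$ be a metric space and $0<s<\frac12$. There are a Banach space $X$ of cotype $2$ and a coarse embedding $\Phi:M\to X$ such that, for some $c,C>0$,
$$c\,(\log d(x,y))^s\le\|\Phi(x)-\Phi(y)\|\le C\,(\log d(x,y))^s,\qquad d(x,y)\ge25 .$$
\end{thm}

\begin{proof}
We first estimate $\|\delta_x-\delta_y\|_{Y_K}$. By \eqref{eq:c1} it is always at most $4K$. If $d(x,y)\le5^K$, then \eqref{eq:c2}, the Cauchy--Schwarz inequality and the disjointness of the annuli give $Q_K(\delta_x-\delta_y)\le\sqrt{2K}$. So the norm is then at most $4\sqrt K$.

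For a lower bound, note that the family $f_k=1_{D(x,5^k)}$ is controlled by $\nu=\delta_x$. Indeed, if $f_k(z)=1$, $f_k(w)=0$ and $d(z,w)\le2\cdot5^k$, then $x\in A_k(w)$. Hence $\|\delta_x-\delta_y\|_{Y_K}\ge K$ when $d(x,y)\ge5^{2K}$.

Let $X$ be the $l^2$-sum of the spaces $Y_K$, where $K=1,2,4,8,\dots$. It has cotype $2$ by Lemmas \ref{lem:YK} and \ref{lem:sum}. Fix $o\in M$ and put
$$\Phi(x)=\bigoplus_KK^{s-1}(\delta_x-\delta_o).$$
Let $t=\log_5\max\{d(x,y),25\}$. The $K$-th coordinate of $\Phi(x)-\Phi(y)$ has norm at most $4K^s$ if $K<t$, and at most $4K^{s-1/2}$ if $K\ge t$. Thus $\Phi$ is well defined, and $\|\Phi(x)-\Phi(y)\|\le C't^s$. If $d(x,y)\ge25$, the coordinate with $t/4<K\le t/2$ has norm at least $K^s\ge(t/4)^s$.
\end{proof}

\begin{cor}
There is a separable Banach space of cotype $2$ in which every separable metric space embeds coarsely.
\end{cor}

\begin{proof}
Every separable metric space embeds isometrically in $C[0,1]$, which is coarsely equivalent to any countable dense subset $M$. Since $M$ is countable, the space $X$ constructed above is separable.
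\end{proof}

\end{document}
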